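\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Nonlinear diffusions on Carnot groups]{Asymptotics of nonlinear diffusions on Carnot groups via potential estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of non-negative solutions of $u_t=\cL u^m$, where $\cL$ is a sub-Laplacian on a Carnot group of homogeneous dimension $Q\ge3$ and $m>(Q-2)/Q$, $m\ne1$. There is exactly one source-type solution of each mass, and it attracts all solutions of that mass. The rate is governed by the first non-zero harmonic moment of the datum. For $m<1$ we characterize the data that converge in relative error and obtain the optimal rate $1/t$ after centering. For $m>1$ we obtain the optimal $L^1$ rate and locate the free boundary. The results are new already on the Heisenberg group, where no explicit profile is available.
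\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the non-negative solutions of
\begin{equation}\label{eq}
\partial_tu=\cL u^m\quad\text{in }(0,\infty)\times\G\,,\qquad u(0)=u_0\,.
\end{equation}
Here $\G$ is a Carnot group, that is, a simply connected nilpotent Lie group with Lie algebra $V_1\oplus V_2\oplus\cdots$, where $[V_1,V_j]=V_{j+1}$. We fix a basis $X_1,\dots,X_n$ of $V_1$, viewed as left-invariant vector fields, and set $\nabla=(X_1,\dots,X_n)$ and $\cL=\sum X_i^2$. We use exponential coordinates, of which $x_1,\dots,x_n$ correspond to $V_1$, and Lebesgue measure. The identity is $e$, and the dilation $D_\lambda$ multiplies $V_j$ by $\lambda^j$. We assume that $Q:=\sum j\dim V_j\ge3$, which holds for every non-commutative $\G$. The fundamental solution of $-\cL$ is then $\Gamma(x)=|x|^{2-Q}$, where $|\cdot|$ is a symmetric homogeneous norm, smooth away from $e$, see \cite{Fo,BLU}. Unless otherwise stated,
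\[
m>m_c:=\frac{Q-2}Q\,,\quad m\neq1\,,\qquad\beta:=\frac1{2+Q(m-1)}\,.
\]

When $\G=\mathbb R^d$, solutions of finite mass approach the explicit Barenblatt solutions \cite{FK,V}. Rates have been obtained by entropy methods \cite{CT,DD} and, for fast diffusion, by linearizing the entropy and using Hardy--Poincar\'e inequalities \cite{BBDGV,BDGV}. By comparing Newtonian potentials, Y.~J.~Kim and R.~J.~McCann \cite{KM} reached the rate $1/t$ in relative error for $m_c<m\le d/(d+2)$, and for larger $m<1$ under conditions on the moments. J.~Denzler, H.~Koch and R.~J.~McCann \cite{DKM} proved this rate for centered data in the whole range $m_c<m<1$. The data that converge in relative error were characterized by M.~Bonforte and N.~Simonov \cite{BS}. For fine asymptotics when $m>1$, see \cite{Se,KKV}.

These works rely on the explicit profile. On a Carnot group,
\begin{equation}\label{radial}
\cL f(|x|)=\big|\nabla|x|\big|^2\Big(f''(|x|)+\frac{Q-1}{|x|}\,f'(|x|)\Big)\,,
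\end{equation}
and already on the Heisenberg group the first factor is not constant, so the equation does not reduce to a radial one. Moreover, the generator of the dilations is not a horizontal gradient, so the rescaled equation loses the gradient structure behind the entropy method. The large time expansion is known for $m=1$ \cite{R}. For $m\ne1$ there are results on well-posedness in general spaces \cite{Ch} and on blow-up with reaction terms \cite{RST,FRT}. To our knowledge, neither the asymptotic profile nor a rate of convergence has been found on any non-commutative Carnot group. We obtain both on all of them.

\subsection*{Assumptions and main results}

A \emph{solution} is a non-negative $u\in C((0,\infty);L^1)\cap L^\infty((0,\infty);L^1)$ that is bounded on $[\tau,\infty)\times\G$ for each $\tau>0$ and satisfies the equation in the sense of distributions. Its \emph{datum} is the finite measure $\mu$ if $\int u(t)\,\phi\to\int\phi\,d\mu$ as $t\to0$ for every bounded continuous $\phi$.

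\begin{theorem}[Convergence to the asymptotic profile]\label{T1}
Let $M>0$.
\begin{enumerate}
\item[(i)] There is a unique solution $B$ with datum $M\delta_e$. It has the form $B(t,x)=t^{-Q\beta}F(D_{t^{-\beta}}x)$. If $m<1$, then $F$ is continuous and comparable to $(1+|x|)^{-2/(1-m)}$. If $m>1$, then $F$ is bounded, compactly supported, and bounded away from zero near $e$.
\item[(ii)] Each non-negative $u_0\in L^1$ of mass $M$ is the datum of a unique solution $u$, and $\|u(t)-B(t)\|_1\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

From now on $u_0\in L^1$ is non-negative with mass $M>0$, and $B$ has the same mass. Let
\[
\sigma:=\frac2{1-m}-Q=\frac1{\beta(1-m)}\quad\text{if }m<1\,,\qquad\sigma:=\infty\quad\text{if }m>1\,.
\]
For the rates we make one of two assumptions.

\smallskip
\noindent(H1) $m<1$ and $\sup_{R>0}R^\sigma\int_{|x|>R}u_0<\infty$.

\noindent(H2) $m>1$ and $u_0$ is bounded with compact support.
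\smallskip

A polynomial $P$ is \emph{harmonic of degree $j$} if $\cL P=0$ and $P\circ D_\lambda=\lambda^jP$. Let $k$ be the smallest integer with $1\le k<\sigma$ such that $\int Pu_0\ne0$ for some harmonic polynomial $P$ of degree $k$. Let $k=\infty$ if there is no such integer. Define
\[
\eps(t):=\begin{cases}t^{-k\beta}&\text{if }k\beta<1\,,\\ t^{-1}\log t&\text{if }k\beta=1\,,\\ t^{-1}&\text{if }k\beta>1\,.\end{cases}
\]

\begin{theorem}[Convergence in relative error]\label{T2}
Let $m<1$. Then $u(t)/B(t)\to1$ uniformly on $\G$ if and only if {\rm(H1)} holds. In that case, for $t$ large,
\[
\|u(t)/B(t)-1\|_\infty\le C\,\eps(t)\,.
\]
\end{theorem}

For $m>1$ let $\Omega_u(t):=\{x:\int_0^tu^m(s,x)\,ds>0\}$. We shall see that this set is open and equals $\{u(t)>0\}$ up to a null set. The set $\Omega:=\Omega_B(1)$ is a bounded neighborhood of $e$, star-shaped with respect to the dilations.

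\begin{theorem}[Convergence with rate and free boundary]\label{T3}
Under {\rm(H2)}, for $t$ large, $\|u(t)-B(t)\|_1\le C\,\eps(t)$ and
\[
D_{t^\beta(1-C\eps(t))}\,\Omega\subset\Omega_u(t)\subset D_{t^\beta(1+C\eps(t))}\,\Omega\,.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{T4}
Assume {\rm(H1)} or {\rm(H2)}. If $k\beta<1$, then $\|u(t)-B(t)\|_1\ge c\,t^{-k\beta}$ for $t$ large, with $c>0$. The solution $u(t)=B(t+1)$ has $k=\infty$ and satisfies $\|u(t)-B(t)\|_1\ge c/t$ for $t$ large. If $m<1$, its relative error with respect to any left translate of $B(t)$ is also at least $c/t$.
\end{theorem}

If $\sigma>1$, let $\bar x\in\exp V_1$ have coordinates $M^{-1}\int x_iu_0$. Otherwise let $\bar x=e$.

\begin{corollary}[Centered asymptotics]\label{C5}
Let $\bar B(t,x):=B(t,\bar x^{-1}x)$. For $t$ large,
\[
\|u(t)/\bar B(t)-1\|_\infty\le C\,t^{-1}\ \text{ under {\rm(H1)}},\qquad\|u(t)-\bar B(t)\|_1\le C\,t^{-2\beta}\ \text{ under {\rm(H2)}}.
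\]
\end{corollary}

Some remarks are in order.

\noindent(a) The exponents depend only on $Q$, $m$ and $k$, although $F$ and $\Omega$ are not explicit.

\noindent(b) The range of $m$ cannot be enlarged. For $0<m\le m_c$ there is no solution with datum $M\delta_e$, see Section~\ref{S3}. The Euclidean counterpart is in \cite{BF}.

\noindent(c) We do not know whether the logarithm is needed when $k\beta=1$. It plays no role in Corollary~\ref{C5}.

\subsection*{Further comments}

As in \cite{BBDGV}, we first trap the solution between Barenblatt-type bounds, and for $m<1$ we rescale its tail to a fixed cylinder on which the equation is uniformly parabolic. In place of a spectral gap inequality we use the comparison of potentials with time shifts, an idea of \cite{KM}. A time shift alone cannot dominate the far field created by non-zero moments, and for $m>1$ it produces no far field at all. The new step is to attach the exact far field of the datum to the potential of $B$, cutting it off inside the region where $B$ is of order $t^{-Q\beta}$. After a change of time, this approximate solution becomes an exact sub- or supersolution. The size of the change of time gives the rate.

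Section~\ref{S2} collects a priori bounds and Section~\ref{S3} proves Theorem~\ref{T1}. The barrier is built in Section~\ref{S4}, and Section~\ref{S5} passes from potentials to densities. Appendix A proves a maximum principle that needs no continuity of the densities.

\section{Basic estimates}\label{S2}

Positive constants $c$, $C$ may depend on $\G$, $m$ and $u_0$ unless otherwise stated. We write $\jx$ for a smooth positive function equal to $|x|$ when $|x|\ge1$. We fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. We often use the identities
\[
mQ\beta=1+(Q-2)\beta\,,\qquad(m-1)Q\beta=1-2\beta\,.
\]

\subsection{Potentials and Maximum Principle}

Let $\cN f(x):=\int\Gamma(y^{-1}x)f(y)\,dy$. If $f\in L^1\cap L^\infty$, then $\cN f$ belongs to the space $C_0$ of continuous functions vanishing at infinity, $-\cL\cN f=f$, and
\begin{equation}\label{Nf}
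\|\cN f\|_\infty\le C\,\|f\|_\infty^{1-2/Q}\,\|f\|_1^{2/Q}\,.
\end{equation}
We use the following classical facts.

\smallskip
\noindent(F1) \cite[Chapters 5 and 8]{BLU} One has $|xy|\le C(|x|+|y|)$. A continuous $w$ with $\cL w\ge0$ in an open set satisfies the weak maximum principle on bounded subsets. It also satisfies $w(x)\le\int K(y)\,w(xD_ry)\,dy$ whenever the closed ball of center $x$ and radius $r$ lies in the set. Here $K$ is a fixed bounded probability density supported in $\{|y|\le1\}$.

\noindent(F2) \cite{Fo} The operator $\cL$ is hypoelliptic. If $w,\cL w\in L^2_{\rm loc}$, then $X_iw,\,X_iX_jw\in L^2_{\rm loc}$. The heat kernel $p(t,x)$, extended by $0$ for $t\le0$, is smooth away from $(0,e)$, and $p(\lambda^2t,D_\lambda x)=\lambda^{-Q}p(t,x)$.

\noindent(F3) \cite{J,SC,St} Let $A(t,x)$ be measurable with $\Lambda^{-1}\le A\le\Lambda$. A bounded weak solution of $w_t=\sum X_i(AX_iw)$ in a cylinder is H\"older continuous for $|t-s|^{1/2}+|y^{-1}x|$ in every smaller cylinder. The exponent and the norm depend only on $\G$, $\Lambda$, the cylinders and $\|w\|_\infty$.
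\smallskip

The potential $U(t):=\cN u(t)$ of any solution satisfies
\begin{equation}\label{Ut}
U(s)-U(t)=\int_s^tu^m\,d\tau\,,\qquad0<s<t\,.
\end{equation}
Indeed, the difference of the two sides is harmonic, and the averages of its absolute value over large balls tend to $0$. It therefore vanishes by (F1).

The next lemma is proved in Appendix A.

\begin{lemma}[Maximum Principle]\label{MP}
Let $W\in C([t_0,t_1];C_0)$ be Lipschitz in $t$, uniformly in $x$, with $\cL W$ bounded. Assume that $\partial_tW\le0$ a.e.\ on $\{W>0,\ \cL W<0\}$. If $W(t_0)\le c$ for some $c\ge0$, then $W\le c$.
\end{lemma}

\subsection{$L^1$-contraction, smoothing and conservation of mass}

\begin{lemma}\label{SG}
There is a semigroup that assigns to each non-negative $u_0\in L^1$ a solution $u\in C([0,\infty);L^1)$ of \eqref{eq}, with the following properties.
\begin{enumerate}
\item[(i)] It is order preserving and contractive in $L^1$, and it does not increase the $L^\infty$ norm. Any two of its solutions satisfy $\partial_t|u-v|\le\cL|u^m-v^m|$ in the sense of distributions. Also, $\nabla u^m\in L^2((\tau,\infty)\times\G)$ for $\tau>0$.
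\item[(ii)] The function $t\mapsto t^{1/(m-1)}u(t)$ is non-increasing if $m<1$ and non-decreasing if $m>1$. For $0<s\le t$, $\|u(t+s)-u(t)\|_1\le CMs/t$.
\item[(iii)] Mass is conserved, and with $C=C(\G,m)$,
\[
\|u(t)\|_\infty\le CM^{2\beta}t^{-Q\beta}\,,\qquad\|U(t)\|_\infty\le C\,M^{1-(1-2/Q)(1-2\beta)}\,t^{-(Q-2)\beta}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in L^1\cap L^\infty$ and $\lambda>0$, minimize
\[
\frac\lambda2\int|\nabla z|^2+\frac m{m+1}\int|z|^{1+1/m}-\int fz
\]
over $\{z\in L^{1+1/m}:\nabla z\in L^2\}$. Then $w=|z|^{1/m-1}z$ solves $w-\lambda\cL z=f$. Test this equation with $z$, with Lipschitz truncations of $z$ and of the difference of two minimizers, and with such truncations multiplied by a non-negative test function. This gives the discrete versions of all statements in (i). The domain of the operator contains the $w$ with $z\in C_c^\infty$, so it is dense in $L^1$. The Crandall--Liggett theorem \cite{CL} provides the semigroup. For bounded data the discrete solutions are bounded and converge in $L^1$, so the equation and (i) pass to the limit.

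The solution with datum $\lambda u_0$ is $\lambda u(\lambda^{m-1}t)$. Comparing it with $u$ gives (ii), as in \cite{BC}.

For (iii), let $u_0$ be bounded. We use the Green function method of \cite{BV15,BE}. By (ii), \eqref{Ut} and \eqref{Nf},
\[
s\,u(2s)^m\le C\int_s^{3s}u^m\,d\tau\le C\,U(s)\le C\,\|u(s)\|_\infty^{1-2/Q}M^{2/Q}\,.
\]
The finite quantity $S=\sup_{t\le T}t^{Q\beta}\|u(t)\|_\infty$ thus satisfies $S^m\le CS^{1-2/Q}M^{2/Q}$, whence $S\le CM^{2\beta}$. The bound on $U$ follows from \eqref{Nf}. To see that mass is conserved, test the equation with $1-\zeta(|x|/R)$. The error is at most $CR^{-2}\int_{|x|<2R}u^m$, which is $O(R^{-1/\beta})$ if $m<1$ and $O(R^{-2})$ if $m>1$. General data follow by contraction.
\end{proof}

Until uniqueness is proved, $u$ denotes this solution. Set $\cT(t,R):=\int_{|x|>R}u(t)$.

If $m<1$, the function $\phi=\zeta(|x|/R)^{2/(1-m)}$ satisfies $|\cL\phi|\le CR^{-2}\phi^m$, and $\cL\phi=0$ for $|x|>2R$. As in \cite{HP}, H\"older's inequality gives $|\frac d{dt}\int u\phi|\le CR^{-1/\beta}(\int u\phi)^m$. Hence, with $C=C(\G,m)$,
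\begin{equation}\label{HP}
\cT(t,2R)\le C\,\cT(s,R)+C\,|t-s|^{1/(1-m)}R^{-\sigma}\qquad\forall\,s,t\ge0\,.
\end{equation}
If $m>1$, we test with $\zeta(|x|/R)$ and use $\|u(t)\|_\infty^{m-1}\le Ct^{2\beta-1}$. In both cases
\begin{equation}\label{tight}
\cT(t,2R)\le C\,\cT(0,R)+C\,(t^\beta/R)^\gamma\,,
\end{equation}
where $\gamma=\sigma$ if $m<1$, $\gamma=2$ if $m>1$, and $C=C(\G,m,M)$.

\subsection{Pointwise bounds}

For $m<1$ let $\Theta(t,x):=t^{1/(1-m)}(t^\beta+|x|)^{-2/(1-m)}$. In $\mathbb R^d$, part (ii) below is the global Harnack principle of \cite{BV06,BS}.

\begin{proposition}\label{GHP}
There are $r_0,t_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $u(t,x)\ge c\,t^{-Q\beta}$ for $t\ge t_0$ and $|x|\le r_0t^\beta$.
\item[(ii)] If $m<1$, then $u\ge c\,\Theta$ for $t\ge t_0$. Under {\rm(H1)}, also $u\le C\,\Theta$ for $t\ge t_0$.
\item[(iii)] Under {\rm(H2)}, $u(t,x)=0$ for $t\ge0$ and $|x|>C(1+t)^\beta$.
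\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{tight}, for $s$ large, half of the mass of $u(s)$ lies in $\{|y|\le Cs^\beta\}$. Hence $U(s,x)\ge cs^{-(Q-2)\beta}$ for $|x|\le s^\beta$. By Lemma~\ref{SG}(iii) we can fix $L$ so large that, for these $x$,
\[
\int_s^{Ls}u^m\,d\tau=U(s)-U(Ls)\ge\frac c2\,s^{-(Q-2)\beta}\,.
\]
By Lemma~\ref{SG}(ii), the left side is at most $Cs\,u(s)^m$ if $m<1$, and at most $Cs\,u(Ls)^m$ if $m>1$. This proves (i).

\smallskip
(ii) \emph{Lower bound.} Let $q:=2m/(1-m)=Q-2+\sigma$, so that $q/m=q+2$. The function $|x|^{-q}$ is not a strict subsolution where $\nabla|x|=0$, so we use
\[
\Psi:=|x|^{-q}+\theta\,x_1^2\,|x|^{-q-2}\,.
\]
On $\{|x|=1\}$, \eqref{radial} gives
\[
\cL\Psi\ge q\sigma\big|\nabla|x|\big|^2+\theta\,\big(2-C\big|\nabla|x|\big|\big)\ge\theta
\]
if $\theta>0$ is small. By homogeneity, $\cL\Psi\ge c\,\Psi^{1/m}$ away from $e$.

The continuous function $z:=U(t)-U(2t)$ satisfies $ct\,u(2t)^m\le z\le Ct\,u(t)^m$. Therefore $\cL z\le u(2t)\le C(z/t)^{1/m}$. For $\eta>0$ small and independent of $t$, the function $\underline z=\eta\,t^{1/(1-m)}\Psi$ satisfies the opposite inequality, and $\underline z\le z$ on $\{|x|=r_0t^\beta\}$ by (i). Outside this sphere $\underline z-z$ is subharmonic where it is positive, and it tends to $0$ at infinity. So $z\ge\underline z$ there, which together with (i) gives $u\ge c\,\Theta$.

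\emph{Upper bound.} Let $\cT(0,R)\le AR^{-\sigma}$ for all $R>0$. In view of Lemma~\ref{SG}(iii), it suffices to show that $u(t,x)\le C(t/|x|^2)^{1/(1-m)}$ for $t\ge A^{1-m}$. Replacing $u$ by $\lambda^{-1/(1-m)}u(\lambda\,\cdot)$, we may assume $A\le1$ and $t=1$, provided that the constants depend only on $\G$ and $m$. By \eqref{HP}, $\cT(t,R)\le CR^{-\sigma}$ for $t\le1$. Fix $L>0$, let $w(x)=\min\{|x|,L\}$, and set
\[
S:=\sup_{0<t\le1}t^{Q\beta}\,\big\|w^{Q+\sigma}u(t)\big\|_\infty<\infty\,.
\]
Given $x\ne e$, put $R=w(x)$ and $E=\{y:|x^{-1}y|<cR\}$, with $c$ so small that $w\ge cR$ on $E$. Let $z=U(t/2)-U(t)$. Then $z-\cN(\mathbf 1_Eu(t/2))$ is subharmonic in $E$. By (F1), Jensen's inequality and \eqref{Nf},
\begin{align*}
z(x)&\le Ct\,R^{-m(Q+\sigma)}+C\,\big(St^{-Q\beta}R^{-Q-\sigma}\big)^{1-2/Q}R^{-2\sigma/Q}\\
&=C\,R^{-q}\big(t+S^{1-2/Q}t^{-(Q-2)\beta}\big)\,.
\end{align*}
Since $z\ge ct\,u(t)^m$, we get $S^m\le C+CS^{1-2/Q}$. As $m>m_c$, it follows that $S\le C$. Now let $L\to\infty$.

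\smallskip
(iii) Here $z(t):=U(0)-U(t)\le U(0)\le A\jx^{2-Q}$ for some $A$. Let $\nu=2+1/(m-1)$. Take a non-increasing $C^2$ function $\psi$ that is constant near $0$ and equals $(1-\xi)_+^\nu$ for $\xi\ge1/2$. Set
\[
\bar z:=2^\nu A\,\jx^{2-Q}\,\psi(\xi)\,,\qquad\xi=|x|/R(t)\,,\qquad R(t)=R_0(1+t)^\beta\,.
\]
We take $R_0\ge2$ so large that $u_0=0$ for $|x|\ge R_0/2$. If $\xi\le1/2$, then $z\le\bar z$. If $\xi\ge1/2$, then
\[
\partial_t\bar z\ge c\,R^{2-Q}(1+t)^{-1}(1-\xi)_+^{\nu-1}\,,\qquad|\cL\bar z|\le C\,R^{-Q}(1-\xi)_+^{\nu-2}\,,
\]
with constants independent of $R_0$. Since $m(\nu-2)=\nu-1$, we have $\partial_t\bar z\ge|\cL\bar z|^m$ there once $R_0$ is large.

Let $W=z-\bar z$. On $\{W>0,\ \cL W<0\}$ we have $\xi>1/2$ and $u=\cL z<\cL\bar z$. Hence $\partial_tW=u^m-\partial_t\bar z\le0$ on this set. Lemma~\ref{MP} gives $z\le\bar z$, so $z$ and $u$ vanish for $|x|>R(t)$.
\end{proof}

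\section{Convergence without rate}\label{S3}

\subsection{Uniqueness}

The following argument adapts that of M.~Pierre \cite{P}.

\begin{lemma}\label{uniq}
For any $m>0$, two solutions $u$, $\tilde u$ with the same datum $\mu$ coincide.
\end{lemma}

\begin{proof}
By \eqref{Ut}, $U(s)$ increases to a limit $V$ as $s\downarrow0$. Since $\cN\phi$ is bounded and continuous for $\phi\in C_c^\infty$, we have $V=\cN\mu$ a.e. The same holds for $\tilde U$. Thus, for fixed $\tau>0$, $V\ge\tilde U(\tau)$ a.e. This inequality holds everywhere, because $V$ inherits from $U(s)$ the super-mean value inequality and $\tilde U(\tau)$ is continuous.

For $c>0$, the compact sets $\{\tilde U(\tau)-U(s)\ge c\}$ decrease as $s\downarrow0$ and have empty intersection. So they are empty for $s$ small. Apply Lemma~\ref{MP} to $W(t)=\tilde U(t+\tau)-U(t+s)$. Where $\cL W<0$ we have $\tilde u(t+\tau)>u(t+s)$, hence $\partial_tW<0$. It follows that $W\le c$. Letting $s$, $c$ and $\tau$ tend to $0$, in this order, gives $\tilde U\le U$. We conclude by symmetry.
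\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Consider the solutions
\[
u_\lambda(t,x):=\lambda^Qu(\lambda^{2+Q(m-1)}t,D_\lambda x)\,,\qquad\lambda\ge1\,,
\]
all of mass $M$. On compact time intervals of $(0,\infty)$ they are uniformly bounded, uniformly Lipschitz in time with values in $L^1$, and tight. This follows from Lemma~\ref{SG} and \eqref{tight}.

By \eqref{Ut}, $u_\lambda^m(t)$ is the limit in $L^1_{\rm loc}$, as $s\downarrow0$, of the potentials of $(u_\lambda(t)-u_\lambda(t+s))/s$. These functions have $L^1$ norm at most $CM/t$. The map $\cN:L^1\to L^1_{\rm loc}$ is compact, because the left translates of $\Gamma$ form a relatively compact subset of $L^1_{\rm loc}$. Hence $\{u_\lambda(t)\}$ is relatively compact in $L^1$.

By the Arzel\`a--Ascoli theorem, every sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda$ converges in $C_{\rm loc}((0,\infty);L^1)$ to a solution $B$ of mass $M$. By \eqref{tight}, $\int_{|x|>2R}B(t)\le C(t^\beta/R)^\gamma$, so the datum of $B$ is $M\delta_e$. By Lemma~\ref{uniq}, $B$ is unique and invariant under the scaling, and the whole family $u_\lambda$ converges to it. At $t=1$ this is (ii).

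To obtain the bounds on $F$, take $u_0$ bounded with compact support and pass to the limit in Proposition~\ref{GHP}. For $m<1$, continuity follows from (F3) with $A=mB^{m-1}$. \qed

\smallskip
If $0<m\le m_c$, a solution with datum $M\delta_e$ would also satisfy $u=u_\lambda$ for all $\lambda>0$, by Lemma~\ref{uniq}. Since now $2+Q(m-1)\le0$, letting $\lambda\to0$ would give $u=0$. This proves Remark (b).

\subsection{Conservation of harmonic moments}

\begin{lemma}\label{mom}
Assume {\rm(H1)} or {\rm(H2)}. If $P$ is harmonic of degree $j$ with $1\le j<\sigma$, then $\int Pu(t)=\int Pu_0$ and $\int PB(t)=0$ for all $t>0$.
\end{lemma}

\begin{proof}
For $m>1$ the first identity follows from the compactness of the support. For $m<1$, test the equation with $P\,(1-\zeta(|x|/R))$. By \eqref{HP}, the error is at most
\[
CR^{j-2}\int_{R<|x|<2R}u^m\le CR^{j-2+Q(1-m)-m\sigma}=CR^{j-\sigma}\,,
\]
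locally uniformly in time, and this tends to $0$. In particular $\int PB(t)$ is constant. By scaling it is also proportional to $t^{j\beta}$, so it vanishes.
\end{proof}

\section{Comparison of potentials}\label{S4}

In this section we assume (H1) or (H2). We decrease $r_0$ so that Proposition~\ref{GHP}(i) also holds for $B$. Let $t_*=t_0$ if $m<1$ and $t_*=0$ if $m>1$, and put $f=u(t_*)$. Thus $f\le C\jx^{-Q-\sigma}$ if $m<1$, and $f$ is bounded with compact support if $m>1$.

If $k\beta\le1$, let $\kappa=k$. Otherwise fix a real number $\kappa$ with $1/\beta<\kappa<\min\{k,\sigma\}$. In both cases $\kappa\le k$, $\kappa<\sigma$, and for $t$ large
\begin{equation}\label{kap}
t^{-\kappa\beta}\le\eps(t)\,,\qquad1+\int_1^ts^{-\kappa\beta}\,ds\le C\,t\,\eps(t)\,.
\end{equation}

\subsection{The far field}

\begin{lemma}\label{far}
The function $H:=\cN f-M\,\Gamma$ satisfies
\[
|H(x)|+|x|\,|\nabla H(x)|\le C\,|x|^{2-Q-\kappa}\qquad\text{for }|x|\ge1\,.
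\]
\end{lemma}

\begin{proof}
Let $J$ be the integer with $J<\kappa\le J+1$. The function $y\mapsto\Gamma(y^{-1}x)=\Gamma(x^{-1}y)$ is harmonic near $e$. Let $T_x(y)$ be the sum of the terms of homogeneous degree at most $J$ in its Taylor series. Since $\cL$ lowers the homogeneous degree by exactly $2$, each homogeneous component of $T_x$ is harmonic. As $J<\min\{k,\sigma\}$, Lemma~\ref{mom} gives $\int T_xf=M\,\Gamma(x)$. Hence
\[
H(x)=\int\big(\Gamma(y^{-1}x)-T_x(y)\big)f(y)\,dy\,.
\]
By Taylor's formula for $|x|=1$ and by scaling, the bracket is bounded by $C|y|^{J+1}|x|^{1-Q-J}$ if $|y|\le c|x|$. If $|y|\ge c|x|$, then $|T_x(y)|\le C|y|^J|x|^{2-Q-J}$. In their respective regions, both bounds are at most $C|y|^\kappa|x|^{2-Q-\kappa}$, and $\int|y|^\kappa f<\infty$. Finally, $f\le C|y|^{-Q-\kappa}$ gives
\[
\int_{|y|\ge c|x|}\Gamma(y^{-1}x)f(y)\,dy\le C|x|^{2-Q-\kappa}\,.
\]
The same argument applies to $X_iH$. Its kernel $(X_i\Gamma)(y^{-1}x)$ is harmonic in $y$ and homogeneous of degree $1-Q$.
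\end{proof}

\subsection{An approximate solution}

Let $r(s)=r_1s^\beta$, where $r_1\le r_0/2$ will be fixed below. Define
\[
\Phi(s):=\cN B(s)+\zeta_s\,H\,,\qquad\zeta_s(x):=\zeta\big(|x|/r(s)\big)\,,\qquad v(s):=-\cL\Phi(s)\,.
\]

\begin{lemma}\label{approx}
For $s$ large, $\Phi(s)=\cN v(s)$ and
\begin{equation}\label{app}
|v-B|\le C\,s^{-\kappa\beta}B\,,\qquad|\partial_s\Phi+v^m|\le C_1\,s^{-\kappa\beta}\,v^m\,.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
v-B=\zeta_sf-2\,\nabla\zeta_s\cdot\nabla H-H\,\cL\zeta_s\,,\qquad\partial_s\Phi+B^m=H\,\partial_s\zeta_s\,.
\]
The terms containing derivatives of $\zeta_s$ are supported in $\{r\le|x|\le2r\}$, where $B\ge cs^{-Q\beta}$. By Lemma~\ref{far}, they are $O(s^{-(Q+\kappa)\beta})$ in the first identity and $O(s^{-1-(Q-2+\kappa)\beta})=O(s^{-mQ\beta-\kappa\beta})$ in the second.

If $m>1$, then $\zeta_sf=0$ for $s$ large. If $m<1$, then $B\ge cs^{\sigma\beta}|x|^{-Q-\sigma}$ for $|x|\ge r$, so that $\zeta_sf\le Cs^{-\sigma\beta}B$. This proves \eqref{app}. Finally, $\Phi-\cN v$ is harmonic and vanishes at infinity, so it is zero.
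\end{proof}

\subsection{Change of time}

\begin{proposition}\label{sand}
For a suitable $r_1$ there is $C$ such that, with $\omega(s):=C\,s\,\eps(s)$ and for $s$ large,
\begin{equation}\label{sw}
U(s+\omega(s))\le\Phi(s)\le U(s-\omega(s))\,.
\end{equation}
\end{proposition}

\begin{proof}
We fix a large $s_0$ and use the identity $M\,\Gamma-\cN B(s)=\int_0^sB^m\,d\tau$.

\emph{Step 1: $\Phi(s_0)\le U(t_*)$.} For $|x|\ge2r(s_0)$ we have
\[
U(t_*)-\Phi(s_0)=M\,\Gamma-\cN B(s_0)\ge0\,.
\]
For $|x|\le2r(s_0)$ and $s_0$ large, $U(t_*)\ge c_0M\,r(s_0)^{2-Q}$ with $c_0=c_0(\G)$, whereas
\[
\Phi(s_0)\le\|\cN F\|_\infty\,s_0^{-(Q-2)\beta}+C\,r(s_0)^{2-Q-\kappa}\,.
\]
It suffices to choose $r_1$ with $c_0M\,r_1^{2-Q}\ge2\,\|\cN F\|_\infty$, and then $s_0$ large. We also require that Lemma~\ref{approx} hold for $s\ge s_0$, with $v\ge B/2$ and $C_1s_0^{-\kappa\beta}\le1/2$.

\emph{Step 2: $U(t^*)\le\Phi(s_0)$ for some $t^*$.} For $|x|\ge2r(s_0)$ and $t\ge t_*$,
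\[
\Phi(s_0)-U(t)=\int_{t_*}^tu^m\,d\tau-\int_0^{s_0}B^m\,d\tau\,.
\]
If $m>1$, the last integral vanishes for $|x|$ large. If $m<1$, it is at most $C|x|^{-2m/(1-m)}$. By Proposition~\ref{GHP}(ii), the first integral is then at least $c\,t^{1/(1-m)}|x|^{-2m/(1-m)}$ for $t\ge2t_*$ and $|x|\ge t^\beta$. Since $U$ decreases in time, in both cases there are $R$ and $t'$ such that $U(t)\le\Phi(s_0)$ for $|x|\ge R$ and $t\ge t'$.

On $\{|x|\le R\}$, the function $\Phi(s_0)=\cN v(s_0)$ has a positive minimum, while $U(t)\to0$ uniformly. So any large $t^*$ will do.

\emph{Step 3: comparison.} Define $t_\pm(s)$ for $s\ge s_0$ by
\[
t_\pm'(s)=1\pm C_1s^{-\kappa\beta}\,,\qquad t_+(s_0)=t^*\,,\qquad t_-(s_0)=t_*\,.
\]
By \eqref{app}, $t_-'v^m\le-\partial_s\Phi\le t_+'v^m$.

Let $W(s)=U(t_+(s))-\Phi(s)$. Where $\cL W<0$ we have $u(t_+(s))>v(s)$, and hence
\[
\partial_sW=-t_+'\,u^m(t_+(s))-\partial_s\Phi\le0\,.
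\]
By Step 2 and Lemma~\ref{MP}, $W\le0$.

Now let $W(s)=\Phi(s)-U(t_-(s))$. Where $\cL W<0$ we have $v(s)>u(t_-(s))$, and hence $\partial_sW=\partial_s\Phi+t_-'\,u^m(t_-(s))\le0$. By Step 1 and Lemma~\ref{MP}, $W\le0$.

Finally, $|t_\pm(s)-s|\le C\,s\,\eps(s)$ by \eqref{kap}, and $U$ decreases in time.
\end{proof}

From now on $W:=U-\Phi=\cN(u-v)$. Both $U(t)$ and $\Phi(t)$ lie between $U(t+\omega)$ and $U(t-\omega)$, so $|W(t)|\le\int_{t-\omega}^{t+\omega}u^m\,d\tau$. Since $\omega(t)=o(t)$, there is $t_1$ such that for $t\ge t_1$
\begin{equation}\label{W}
|W|\le C\,\eps(t)\,t\,\Theta^m\quad\text{if }m<1\,,\qquad|W|\le C\,\eps(t)\,t^{-(Q-2)\beta}\quad\text{if }m>1\,.
\end{equation}
We take $t_1$ so large that all the previous estimates hold for $t\ge t_1$.

\section{Convergence with rates}\label{S5}

Let $h:=u-B$ and $g:=u^m-B^m$. We show that no part of the rate is lost in passing from $W$ to $h$.

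\subsection{Proof of Theorem~\ref{T2}}

If $u(t)/B(t)$ is bounded for some $t>0$, then $\cT(t,R)\le CR^{-\sigma}$. Inequality \eqref{HP}, used backwards in time, gives (H1).

Conversely, assume (H1). For $T>2t_1$, the quantity
\[
S:=\sup_{t_1\le t\le T}\eps(t)^{-1}\,\|h(t)/B(t)\|_\infty
\]
is finite by Proposition~\ref{GHP}. We bound it independently of $T$.

Fix $t'\in[2t_1,T]$ and $x'\in\G$. Let $\ell=(t')^\beta+|x'|$ and $b=\Theta(t',x')$, so that $b\ell^2=t'b^m$. As in \cite[Section 2.4]{BBDGV}, we rescale to a fixed cylinder:
\[
\hat u(t,y):=b^{-1}u(t't,x'D_\ell y)\,,\qquad\hat W(t,y):=(b\ell^2)^{-1}W(t't,x'D_\ell y)\,.
\]
We define $\hat B$ and $\hat h$ in the same way as $\hat u$. On $\{1/2\le t\le2,\ |y|\le c\}$, the functions $\hat u$ and $\hat B$ solve the equation and lie between two positive constants independent of $(t',x')$. By (F3) they are uniformly H\"older continuous in a smaller cylinder, with some exponent $\alpha$. The same is true of
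\[
a:=m\int_0^1\big(\theta\hat u+(1-\theta)\hat B\big)^{m-1}d\theta\,,
\]
which also lies between two positive constants. By \eqref{app} and \eqref{W},
\begin{equation}\label{lin}
\partial_t\hat h=\cL(a\hat h)\,,\qquad|\hat W|+|\hat h+\cL\hat W|\le C\,\eps(t')\,.
\end{equation}

We now freeze the coefficient, as in Levi's parametrix method. Let $a_0=a(1,e)$, $\tau=1-t$ and $d=\tau^{1/2}+|y|$. Fix a smooth function $\chi$ that equals $1$ near $(0,e)$ and is supported in $\{|\tau|<1,\ |y|<1\}$. For small $\varrho>0$ put
\[
\phi(\tau,y):=\chi(\tau/\varrho^2,D_{1/\varrho}y)\,p(a_0\tau,y)\,,\qquad\psi:=a_0\,\cL\phi-\partial_\tau\phi\qquad(\tau>0)\,.
\]
The function $\psi$ vanishes near $(0,e)$. By (F2),
\[
|\cL\phi|\le C\,d^{-Q-2}\,,\qquad|\psi|+\varrho^2\,|\cL\psi|\le C\,\varrho^{-Q-2}\,.
\]
Test \eqref{lin} with $\phi$ on $\{\tau>\tau_0\}$ and let $\tau_0\to0$. Since $\hat h$ is continuous,
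\[
\hat h(1,e)=\iint\hat h\,\psi+\iint(a-a_0)\,\hat h\,\cL\phi\,.
\]
The first integral equals $\iint(\hat h+\cL\hat W)\,\psi-\iint\hat W\,\cL\psi$, which is at most $C\varrho^{-2}\eps(t')$ in absolute value. In the second integral, $|a-a_0|\le Cd^\alpha$ and $|\hat h|\le CS\eps(t')$, while $\iint_{d<2\varrho}d^{\alpha-Q-2}\le C\varrho^\alpha$.

Take the supremum over $(t',x')$, noting that $h/B$ is bounded on $[t_1,2t_1]\times\G$. We get
\[
S\le C+C\varrho^{-2}+C\varrho^\alpha S\,,
\]
with $C$ independent of $\varrho$ and $T$. A small fixed $\varrho$ concludes the proof. \qed

\subsection{Proof of Theorem~\ref{T3}}

\subsubsection*{The free boundary}
The set $\Omega_u(t)=\{U(t)<U(0)\}$ is open and increases with $t$. By Lemma~\ref{SG}(ii) and continuity in $L^1$, it equals $\{u(t)>0\}$ up to a null set. Likewise $\Omega_B(s)=\{\cN B(s)<M\Gamma\}=D_{s^\beta}\Omega$, and these sets increase with $s$.

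For $|x|\ge2r(s)$, \eqref{sw} reads
\[
U(0)-U(s-\omega)\le M\,\Gamma-\cN B(s)\le U(0)-U(s+\omega)\,.
\]
The ball $\{|x|<r_0s^\beta\}$ lies in both $\Omega_B(s)$ and $\Omega_u(s+\omega)$, by Proposition~\ref{GHP}(i). Hence
\[
\Omega_u(s-\omega(s))\subset D_{s^\beta}\Omega\subset\Omega_u(s+\omega(s))\,.
\]
Choosing $s=t\,(1\pm C'\eps(t))$ with $C'$ large gives the stated inclusions.

\subsubsection*{The $L^1$ estimate}
For $T>2t_1$ let $S:=1+\sup_{t_1\le t\le T}\|h(t)\|_1/\eps(t)$. Put $\tilde h=u-v$ and $\tilde g=u^m-v^m$, and fix $t\in[t_1,T]$. Recall that $\|h\|_1$ is non-increasing in time. By \eqref{app}, on $[t,2t]$,
\[
\|\tilde h\|_1\le CS\eps(t)\,,\qquad|\partial_tW+\tilde g|\le C\,\eps(t)\,t^{-mQ\beta}\,.
\]
Since $\cN$ is symmetric and $W=\cN\tilde h$ is Lipschitz in time, $\frac d{dt}\int W\tilde h=2\int\tilde h\,\partial_tW$ a.e. Integrating and using \eqref{W}, we obtain
\[
\int_t^{2t}\!\!\int\tilde g\,\tilde h\le CS\,\eps(t)^2\,t^{-(Q-2)\beta}\,.
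\]
On this time interval $\tilde g^2\le Ct^{2\beta-1}\tilde g\tilde h$, and the spatial supports have measure at most $Ct^{Q\beta}$. Also $\|g-\tilde g\|_1\le C\eps(t)\,t^{2\beta-1}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{g}
\int_t^{2t}\|g(s)\|_1\,ds\le C\,S^{1/2}\,\eps(t)\,t^{2\beta}\,.
\end{equation}

Near the free boundary $g$ does not control $h$, so we use a moment. Fix $j>1/\beta$, and note that $j>2$. By Lemma~\ref{SG}(i) and Proposition~\ref{GHP}(iii),
\[
\frac d{ds}\int\jx^j\,|h(s)|\le C\,s^{(j-2)\beta}\,\|g(s)\|_1\,.
\]
Since $s^{j\beta}\eps(s)$ grows geometrically along dyadic times, summing \eqref{g} gives $\int\jx^j|h(s)|\le CS^{1/2}s^{j\beta}\eps(s)$ for $t_1\le s\le T$. Therefore
\[
\int_{|x|\ge r_0s^\beta}|h(s)|\le C\,S^{1/2}\,\eps(s)\,.
\]
For $|x|\le r_0s^\beta$ we have $|h|\le B^{1-m}|g|\le Cs^{1-2\beta}|g|$, and \eqref{g} applies directly. Thus, for $2t_1\le t\le T$,
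\[
\|h(t)\|_1\le\frac2t\int_{t/2}^t\|h(s)\|_1\,ds\le C\,S^{1/2}\,\eps(t)\,.
\]
We conclude that $S\le C+CS^{1/2}$, so $S$ is bounded independently of $T$. \qed

\subsection{Proof of Theorem~\ref{T4} and Corollary~\ref{C5}}

Let $k\beta<1$, and let $P$ be harmonic of degree $k$ with $\mu:=|\int Pu_0|>0$. By Lemma~\ref{mom}, for any $R\ge1$,
\[
\mu=\Big|\int P\,h(t)\Big|\le C\,(Rt^\beta)^k\,\|h(t)\|_1+C\int_{|x|>Rt^\beta}|x|^k\,|h(t)|\,.
\]
If $m>1$, the last term vanishes for $R$ large. If $m<1$, Theorem~\ref{T2} gives $|h|\le Ct^{-k\beta}B$, so the last term is at most $CR^{k-\sigma}$. Fixing $R$ large, we get $\|h(t)\|_1\ge c\,t^{-k\beta}$.

The solution $B(t+1)$ has $k=\infty$ by Lemma~\ref{mom}. Let $N=\lceil t\rceil$. By scaling and contraction,
\[
0<\|B(2)-B(1)\|_1=\|B(2N)-B(N)\|_1\le N\,\|B(t+1)-B(t)\|_1\,.
\]
Moreover, $\|B(t+1)\|_\infty=(1+1/t)^{-Q\beta}\|B(t)\|_\infty$, and the supremum is invariant under translations. This proves the last claim of Theorem~\ref{T4}.

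For the corollary, note that $u(t,\bar x\,\cdot)$ is a solution whose datum again satisfies (H1) or (H2). The polynomials of degree $1$ are the linear combinations of $x_1,\dots,x_n$, and $(\bar x^{-1}x)_i=x_i-\bar x_i$. Hence the translated datum has $k\ge2$. If $m<1$, then $\beta>1/2$ and $\eps(t)=1/t$. If $m>1$, then $\beta<1/2$ and $\eps(t)\le Ct^{-2\beta}$. Theorems~\ref{T2} and~\ref{T3} conclude the proof. \qed

\section*{Appendix A: Proof of the Maximum Principle}

We measure the excess of $W$ over $c$ by the energy of an obstacle problem, and we use a bound of Lewy--Stampacchia type \cite{LS} on its contact measure.

It suffices to treat $c>0$. Let $h=-\cL W$ and $\Lambda>\|h\|_\infty$. Let $E$ be a ball outside which $W(t)<c$ for all $t$. Define
\[
\mathcal E(t):=\max\Big\{\int\big(W(t)-c-\tfrac12\,\cN\mu\big)\,\mu\ :\ 0\le\mu\le\Lambda\,\mathbf 1_E\Big\}\,.
\]
The maximum is attained because $\cN$ is compact on $L^2(E)$. The function $\mathcal E$ is non-negative and Lipschitz, and $\mathcal E(t)=0$ if and only if $W(t)\le c$.

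Fix $t$ and a maximizer $\mu$. The function $\psi:=W(t)-c-\cN\mu$ is continuous, is negative outside $E$, and satisfies $\cL\psi=\mu-h(t)$. The first variation shows that $\mu=\Lambda$ a.e.\ on $\{\psi>0\}$ and $\mu=0$ a.e.\ on $\{\psi<0\}$. So $\psi$ is subharmonic on the bounded open set $\{\psi>0\}$ and vanishes on its boundary. By (F1) this set is empty. Consequently $\psi=0$ a.e.\ on $\{\mu>0\}$.

By (F2), $\psi$ has two horizontal derivatives in $L^2_{\rm loc}$. The horizontal gradient of a Sobolev function vanishes a.e.\ on its zero set. Applying this to $\psi$ and then to $X_i\psi$, we get $\cL\psi=0$ a.e.\ on $\{\psi=0\}$. Therefore
\[
h(t)=\mu>0\quad\text{and}\quad W(t)=c+\cN\mu>0\qquad\text{a.e.\ on }\{\mu>0\}\,.
\]

For $s<t$, using $\mu$ as a competitor at time $s$ gives
\[
\mathcal E(t)-\mathcal E(s)\le\int\big(W(t)-W(s)\big)\,\mu\,.
\]
For almost every $t$, the derivative $\partial_tW(t,x)$ exists and satisfies the assumption of the lemma for almost every $x$. Dominated convergence then yields $\mathcal E'(t)\le\int\partial_tW\,\mu\le0$ for almost every $t$. Since $\mathcal E(t_0)=0$, we conclude that $\mathcal E\equiv0$. \qed

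\begin{thebibliography}{99}

\bibitem{BC} P.~B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.~L. V\'azquez, \emph{Asymptotics of the fast diffusion equation via entropy estimates}, Arch. Ration. Mech. Anal. 191 (2009), 347--385.

\bibitem{BLU} A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni, \emph{Stratified Lie Groups and Potential Theory for their Sub-Laplacians}, Springer, 2007.

\bibitem{BDGV} M.~Bonforte, J.~Dolbeault, G.~Grillo and J.~L. V\'azquez, \emph{Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities}, Proc. Natl. Acad. Sci. USA 107 (2010), 16459--16464.

\bibitem{BE} M.~Bonforte and J.~Endal, \emph{Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}, J. Funct. Anal. 284 (2023), 109831.

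\bibitem{BS} M.~Bonforte and N.~Simonov, \emph{Fine properties of solutions to the Cauchy problem for a fast diffusion equation with Caffarelli--Kohn--Nirenberg weights}, Ann. Inst. H. Poincar\'e C 40 (2023), 1--59.

\bibitem{BV06} M.~Bonforte and J.~L. V\'azquez, \emph{Global positivity estimates and Harnack inequalities for the fast diffusion equation}, J. Funct. Anal. 240 (2006), 399--428.

\bibitem{BV15} M.~Bonforte and J.~L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{BF} H.~Brezis and A.~Friedman, \emph{Nonlinear parabolic equations involving measures as initial conditions}, J. Math. Pures Appl. 62 (1983), 73--97.

\bibitem{CT} J.~A. Carrillo and G.~Toscani, \emph{Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity}, Indiana Univ. Math. J. 49 (2000), 113--142.

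\bibitem{Ch} D.~Chang, \emph{On the well-posedness of porous medium equations on general metric measure spaces}, arXiv:2607.20894.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{DD} M.~Del Pino and J.~Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. 81 (2002), 847--875.

\bibitem{DKM} J.~Denzler, H.~Koch and R.~J. McCann, \emph{Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach}, Mem. Amer. Math. Soc. 234 (2015), no.~1101.

\bibitem{FRT} A.~Z. Fino, M.~Ruzhansky and B.~T. Torebek, \emph{Fujita-type results for the degenerate parabolic equations on the Heisenberg groups}, arXiv:2303.06509.

\bibitem{Fo} G.~B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

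\bibitem{FK} A.~Friedman and S.~Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980), 551--563.

\bibitem{HP} M.~A. Herrero and M.~Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{J} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986), 503--523.

\bibitem{KKV} C.~Kienzler, H.~Koch and J.~L. V\'azquez, \emph{Flatness implies smoothness for solutions of the porous medium equation}, Calc. Var. Partial Differential Equations 57 (2018), art.~18.

\bibitem{KM} Y.~J. Kim and R.~J. McCann, \emph{Potential theory and optimal convergence rates in fast nonlinear diffusion}, J. Math. Pures Appl. 86 (2006), 42--67.

\bibitem{LS} H.~Lewy and G.~Stampacchia, \emph{On the regularity of the solution of a variational inequality}, Comm. Pure Appl. Math. 22 (1969), 153--188.

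\bibitem{P} M.~Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{R} F.~Rossi, \emph{Large time behavior for the heat equation on Carnot groups}, arXiv:1212.2003.

\bibitem{RST} M.~Ruzhansky, B.~Sabitbek and B.~Torebek, \emph{Global existence and blow-up of solutions to porous medium equation and pseudo-parabolic equation, I. Stratified groups}, arXiv:2106.00406.

\bibitem{SC} L.~Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no.~2, 27--38.

\bibitem{Se} C.~Seis, \emph{Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator}, J. Differential Equations 256 (2014), 1191--1223.

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996), 273--297.

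\bibitem{V} J.~L. V\'azquez, \emph{Asymptotic behaviour for the porous medium equation posed in the whole space}, J. Evol. Equ. 3 (2003), 67--118.

\end{thebibliography}

\end{document}
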